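\documentclass[12pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pol}{\Omega_{\mathrm{pol}}}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\title{Equivariant Splittings of Loops on Stiefel Manifolds without Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

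\begin{abstract}
Arone used Weiss calculus to show that a filtered functor of a complex inner product space $W$ splits stably when its $n$th quotient has the form $(\Theta_n\wedge S^{nW})_{h\U_n}$. He deduced that the Mitchell--Richter filtration of the loops on a Stiefel manifold splits. Tynan's thesis makes these statements equivariant for complex conjugation by developing an equivariant calculus.

We prove the equivariant theorem without calculus. For $m<n$, a one-line formula contracts every natural map $S^{nW}\to S^{mW}$ after a fixed suspension, and this forces the attaching maps of the filtration to vanish. We recover the genuine $\ZZ/2$-equivariant splitting of $\Omega\U(V;W)$ for $W\ne0$, together with the splitting of its fixed points and of $\Omega(\SU_n/\SO_n)$.
\end{abstract}

\tableofcontents

\chapter{Introduction}

Let $\cJ$ be the category of complexified real inner product spaces and complex linear isometries, with $G=\ZZ/2$ acting by conjugation. Our subject is the main theorem of \cite{Tynan}, Theorem 5.1.1 there. It concerns a functor $F$ on $\cJ$ with a filtration whose $n$th quotient is $W\mapsto(\Theta_n\wedge S^{nW})_{h\U_n}$, and it asserts a natural equivalence of genuine $G$-spectra
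$$F(W)\simeq\bigvee_{n>0}F_n(W)/F_{n-1}(W).$$
Without $G$ this is due to Arone \cite{Arone}, who adapted an argument of Goodwillie. Taggart \cite[\S8]{Taggart} gives a version for spectra with a $G$-action rather than genuine $G$-spectra. We keep Arone's central idea, which is that naturality in $W$ forces the splitting.

All of these proofs use Weiss calculus \cite{Weiss}. One builds approximations $P_n$ by iterating homotopy limits over a topological poset of subspaces. One then relates those limits to derivatives, and shows that the $n$th quotient is polynomial of degree $\le n$ and is annihilated by $P_{n-1}$.

We replace these steps by a formula. Let $\varphi$ be a natural map $S^{nW}\to S^{mW}$, and let $e$ range over the linear maps $\CC^m\to\CC^n$. Split the Hermitian matrix $t-ee^*$ into its positive and negative parts, $t-ee^*=p-q$. When $m<n$, the expression
$$\varphi(x,p)+(0,qe),\qquad 0\le t\le\infty,$$
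is a nullhomotopy of a suspension of $\varphi$. Naturality makes the two summands orthogonal, so they cannot cancel, and $p$ tends to infinity with $t$ because $ee^*$ has a kernel. The only other geometry in the proof is the Gram--Schmidt process, which shows that $W\mapsto S^{nW}$ has a finite cell structure. Both constructions commute with conjugation, so equivariance needs no separate argument. The whole proof consists of Chapters 2 and 3 and Section 5.1.

Nonequivariantly, the vanishing of these maps is a familiar consequence of calculus. The functors $S^{nW}$ are also known to be cofibrant \cite{BO} and to generate the homogeneous functors \cite{BKT}. We use none of these results. Spectral cutoffs on one-point compactifications appear in Ullman's work on the Miller splitting \cite{Ullman}. Our contribution is the nullhomotopy above, which we have not seen elsewhere, and the proof that results from it.

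The theorem applies to the Mitchell--Richter filtration of $\Omega\U(V;W)$, and passing to geometric fixed points splits the path space $\Omega(\U(V;W),\Or(V_\RR;W_\RR))$. For $W=\CC$ this is $\Omega(\SU_n/\SO_n)$, whose splitting goes back to Crabb and Mitchell \cite{CM}. Chapter 4 verifies the hypotheses for this application. It follows \cite{Crabb} and \cite{Tynan} in outline but gives its own proofs, quoting only Quillen's theorem on polynomial loops and the triangulation of semialgebraic sets.

\chapter{Equivariant Sphere Functors}

\section{The Stable Category of Functors}

The letters $V,W$ will denote complexifications of finite dimensional real inner product spaces $V_\RR,W_\RR$. The group $G$ acts on them, and on linear maps between them, by conjugation. We write $\rho=\CC$ for the regular representation.

\begin{defn}
The category $\cJ$ has these spaces as objects, and $\mor(V,W)$ is the $G$-space of complex linear isometric embeddings. A \emph{functor} is a $G$-enriched functor from $\cJ$ to based $G$-spaces or to orthogonal $G$-spectra. A \emph{natural map} is a family of $G$-maps commuting with every isometry, real or not.
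\end{defn}

Let $\cD$ be the category obtained from the spectrum valued functors by inverting the natural maps that are genuine stable equivalences at every object. A natural stable $G$-equivalence means an isomorphism in $\cD$. We regard a space valued functor as an object of $\cD$ through $\Sigma^\infty$, after making its base points nondegenerate if necessary.

The category $\cD$ is the homotopy category of the usual projective model structure \cite{GM} over the stable model category of orthogonal $G$-spectra \cite[Chapter III]{MM}. We need only its standard properties. It is triangulated, with cofibers and coproducts formed objectwise, and smashing with $S^\rho$ is invertible on it. For a based $G$-CW complex $K$, the Yoneda lemma gives
$$[\mor(V,-)_+\wedge K,\,Y]\cong[K,\,Y(V)]^G,$$
where the left side denotes morphisms in $\cD$ and the right side stable $G$-maps.

\begin{defn}
A space valued functor is \emph{finite} if it is built from a point by finitely many pushouts along maps $\mor(V,-)_+\wedge L\to\mor(V,-)_+\wedge K$, where $(K,L)$ is a finite based $G$-CW pair.
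\end{defn}

\begin{lem}\label{represent}
Let $Y$ be a finite functor. Then $[Y,-]$ preserves coproducts. If $Y'$ is a functor with values in finite based $G$-CW complexes, then every element of $[Y,Y']$ is represented by a natural map $Y\wedge S^{k\rho}\to Y'\wedge S^{k\rho}$ for some $k$.
\end{lem}

\begin{proof}
Let $\{Y,Y'\}$ be the colimit over $k$ of the natural homotopy classes of such maps, graded by suspending either variable. We claim that $\{Y,Y'\}\to[Y,Y']$ is bijective in every degree. For $Y=\mor(V,-)_+\wedge K$ with $K$ finite, both groups are $[K,Y'(V)]^G$, and the statement about coproducts is also clear. Each pushout in the construction of a general $Y$ has a cofiber of this form and gives long exact sequences for both theories. The five lemma completes the induction for both statements.
\end{proof}

\section{Cells from the Gram--Schmidt Process}

We write $nW=\hom(\CC^n,W)$, and we let $R_n$ be the functor $W\mapsto S^{nW}$.

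\begin{lem}\label{cells}
The functor $R_n$ is finite. Hence so is $A\wedge R_n$, for every finite based $G$-CW complex $A$.
\end{lem}

\begin{proof}
Given $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$, consider the complex $k\times n$ matrices $r$ whose $l$th row vanishes before column $i_l$ and has a nonnegative real entry, its \emph{pivot}, in that column. They form a $G$-space $[0,\infty)^k\times\CC^d$ for some $d$. Let $K_I$ be its one-point compactification, and let $L_I$ consist of $\infty$ and the matrices with a zero pivot. Then $(K_I,L_I)$ is a finite $G$-CW pair, and $(u,r)\mapsto ur$ is a natural map
$$\mor(\CC^k,W)_+\wedge K_I\to R_n(W).$$

Filter $R_n(W)$ by the closed subspaces $\{\infty\}\cup\{x:w(x)\le j\}$, where $w(x)=\sum_{i=1}^n\rank(x|_{\CC^i})$. By Gram--Schmidt, each $x\in nW$ equals $ur$ for exactly one triple $(I,u,r)$ in which all the pivots of $r$ are positive. For such a triple $w(x)=w_I:=\sum_i|I\cap\{1,\dots,i\}|$.

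If instead the $l$th pivot is zero, then $\rank(ur|_{\CC^i})\le|I\cap\{1,\dots,i\}|$ for all $i$, with strict inequality at $i=i_l$. Thus $w(ur)<w_I$. It follows that stage $j$ of the filtration is obtained from stage $j-1$ by attaching the pairs $(K_I,L_I)$ with $w_I=j$. Indeed, the map from the pushout is a continuous bijection from a compact space to a Hausdorff one.
\end{proof}

\chapter{Maps between Sphere Functors}

\section{An Explicit Nullhomotopy}

The following proposition takes the place of the calculus.

\begin{prop}\label{null}
Let $m<n$, let $A,B$ be finite based $G$-CW complexes, and let $\varphi:A\wedge R_n\to B\wedge R_m$ be a natural map. Then $\varphi\wedge S^{mn\rho}$ is nullhomotopic through natural maps.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{support}
\text{if }\varphi(a,x)=(b,y)\text{ is not the base point, then }\im y\subseteq\im x.
\end{equation}
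This is naturality with respect to an isometry from some $\CC^k$ onto $\im x$.

Put $E=\CC^n$, so that $S^{mn\rho}=S^{mE}$ and $R_m(W)\wedge S^{mE}=R_m(W\oplus E)$. For $t\ge0$ and $e\in mE$, let $p$ and $q$ be the positive and negative parts of the Hermitian operator $t-ee^*$ on $E$. Thus
$$t-ee^*=p-q,\qquad p,q\ge0,\qquad \im p\perp\im q.$$
Both depend continuously and equivariantly on $(t,e)$. For $x\in nW$, the pair $(x,p)$ is a point of $n(W\oplus E)$, and we define
$$h_t(a,x,e)=\varphi_{W\oplus E}\big(a,(x,p)\big)+(0,qe)\ \in\ B\wedge R_m(W\oplus E).$$
Here the addition translates the sphere coordinate and fixes the base point. The map $h$ is continuous on $[0,\infty)\times A\times nW\times mE$. It is equivariant and natural in $W$, and it takes the value $*$ when $a=*$.

We claim that $h$ extends by the base point to the one-point compactification of its domain. We must show that $t,x,e$ are bounded on the preimage of any compact set that misses the base point. On such a preimage, write $\varphi(a,(x,p))=(b,y)$. Then $b$ stays in a compact subset of $B-\{*\}$, and $y+(0,qe)$ is bounded.

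By \eqref{support}, the image of $y$ lies in $W\oplus\im p$, which is orthogonal to the image of $(0,qe)$. So $y$ and $qe$ are separately bounded. Now $(b,y)$ stays away from the base point, so continuity of $\varphi$ shows that $x$ and $p$ are bounded. Finally, in the operator norm,
$$\|p\|=t,\qquad \|qe\|=\|e\|\cdot\max(\|e\|^2-t,\,0).$$
The first equality holds because $\rank(ee^*)\le m<n$, and the second is read off from the singular values of $e$. The first bounds $t$, and the second then bounds $e$. This proves the claim.

We now have a natural based homotopy $h_t$, for $0\le t\le\infty$, with $h_\infty$ constant. At $t=0$ we have $p=0$ and $q=ee^*$. Naturality for $W\subseteq W\oplus E$ therefore gives $h_0=\varphi\wedge c$, where $c(e)=ee^*e$. The map $c$ cubes singular values, so it is a $G$-homeomorphism of $S^{mE}$. Precomposing $h_t$ with $1\wedge c^{-1}$ gives the required nullhomotopy.
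\end{proof}

\section{Homotopy Orbit Functors}

It remains to pass from spheres to their homotopy orbits, which is formal.

\begin{defn}
Let $\cL_n$ be the smallest full triangulated subcategory of $\cD$ that is closed under coproducts and contains $G/H_+\wedge R_n$ for $H=1,G$.
\end{defn}

\begin{cor}\label{vanish}
If $m<n$, $Y\in\cL_n$ and $Y'\in\cL_m$, then $[Y,Y']=0$.
\end{cor}

\begin{proof}
Let $A,B$ be finite based $G$-CW complexes. By Lemmas \ref{represent} and \ref{cells}, an element of $[A\wedge R_n,B\wedge R_m]$ is represented by a natural map $(A\wedge S^{k\rho})\wedge R_n\to(B\wedge S^{k\rho})\wedge R_m$. It is zero by Proposition \ref{null}. Taking $A,B$ to be suspensions of orbits, we see that there are no nonzero maps of any degree from a generator of $\cL_n$ to a generator of $\cL_m$.

Since $[G/H_+\wedge R_n,-]$ preserves cofiber sequences and coproducts, it vanishes on all of $\cL_m$. For $Y'\in\cL_m$, the objects with no nonzero maps of any degree to $Y'$ are closed under cofibers and coproducts. They therefore include all of $\cL_n$.
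\end{proof}

The group $\Gamma_n=\U_n\rtimes G$ acts on $R_n$, with $\U_n$ acting on the source of $\hom(\CC^n,W)$. Let $E\U_n$ be the universal $\Gamma_n$-CW complex on which $\U_n$ acts freely. Its $K$-fixed points are contractible when $K\cap\U_n=1$ and empty otherwise. If $\Theta$ is a $G$-spectrum whose action extends to $\Gamma_n$, we put
$$(\Theta\wedge R_n)_{h\U_n}=(E\U_n)_+\wedge_{\U_n}(\Theta\wedge R_n).$$
Using $\CC^n\otimes W$ for $nW$, as in \cite{Tynan}, changes the action by an automorphism of $\U_n$ that can be absorbed into $\Theta$.

\begin{lem}\label{orbits}
The functor $(\Theta\wedge R_n)_{h\U_n}$ lies in $\cL_n$.
\end{lem}

\begin{proof}
The orbits $G/H_+$ generate the stable category of $G$-spectra, and smashing with $R_n$ preserves equivalences, cofibers and wedges. Hence $\Theta'\wedge R_n\in\cL_n$ for every $G$-spectrum $\Theta'$.

An isotropy group of $E\U_n$ is either trivial or generated by an antilinear isometric involution of $\CC^n$. Choosing an orthonormal basis of fixed vectors shows that such an involution is conjugate to the standard one. So every cell of $E\U_n$ has the form $\Gamma_n/H\times D^j$ with $H\le G$. The skeleta of $E\U_n$ then filter our functor by cofibrations, and the quotients are wedges of suspensions of
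$$(\Gamma_n/H)_+\wedge_{\U_n}(\Theta\wedge R_n)\cong(G/H_+\wedge\Theta)\wedge R_n\in\cL_n.$$
The result follows, since $\cL_n$ is closed under cofibers and mapping telescopes.
\end{proof}

\chapter{Polynomial Loop Spaces}

This chapter prepares the application to Stiefel manifolds. The general splitting theorem does not depend on it.

\section{Loops and Submodules}

For a based $G$-manifold $M$, let $\Omega M$ be the space of based loops, where $G$ also conjugates $S^1\subset\CC$. Equivariant smoothing shows that the differentiability class of the loops does not affect the weak $G$-homotopy type, and we use continuous ones. A fixed loop is determined by its upper half. So $(\Omega M)^G$ is the space $\Omega(M,M^G)$ of paths from the base point to $M^G$, which is the homotopy fiber of $M^G\to M$.

Let $\pol\U(V)$ be the group of based loops that are Laurent polynomials in $z$, with the colimit topology from the subspaces of bounded degree. We quote Quillen's theorem, proved in \cite{Mitchell}; see also \cite[\S3.1]{JM} for this formulation.

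\begin{thm}\label{quillen}
The inclusion $\pol\SU(V)\to\Omega\SU(V)$ is a homotopy equivalence, and so is its restriction to $G$-fixed points.
\end{thm}

For a line $\ell\subseteq V$, the \emph{elementary loop} $\lambda_\ell$ acts by $z$ on $\ell$ and by $1$ on $\ell^\perp$. It is $G$-fixed when $\ell$ is real. Multiplication by the powers of one real $\lambda_\ell$ shows that Theorem \ref{quillen} also holds for $\U(V)$.

Let $X(V)\subseteq\pol\U(V)$ be the monoid of loops with no negative powers of $z$, and let $S_k(V)$ consist of those with determinant $z^k$. Each $\gamma\in X(V)$ acts surjectively on the $\CC[z]$-module $I(V)=V[z,z^{-1}]/V[z]$, with finite dimensional kernel $N(\gamma)=\gamma^{-1}V[z]/V[z]$. From the definition,
\begin{equation}\label{divide}
N(\gamma\delta)=\delta^{-1}N(\gamma),\qquad N(\delta)\subseteq N(\gamma)\iff\gamma\delta^{-1}\in X(V).
\end{equation}
The next lemma is classical \cite{PS,Crabb}.

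\begin{lem}\label{lattice}
The monoid $X(V)$ is the disjoint union of the $S_k(V)$, and $N$ is a $G$-homeomorphism from $S_k(V)$ to the projective variety of $k$-dimensional submodules of $I(V)$.
\end{lem}

\begin{proof}
If $N(\gamma)=N(\delta)$, then neither $\gamma\delta^{-1}$ nor its adjoint has negative powers of $z$. So it is constant, and $\gamma=\delta$.

A submodule $M$ of dimension $k>0$ contains some $z^{-1}\ell=N(\lambda_\ell)$, because $z$ is nilpotent on it. By induction $\lambda_\ell M=N(\gamma)$ for a product $\gamma$ of $k-1$ elementary loops, and then $M=N(\gamma\lambda_\ell)$. Thus every loop in $X(V)$ is a product of elementary loops, and $S_k(V)$ is the compact space of $k$-fold products. On this space $N$ is continuous, being the kernel of a constant rank family of operators on $z^{-k}V[z]/V[z]$.
\end{proof}

We write $\tau$ for the tautological bundle on $S_k(V)$, whose fiber at $\gamma$ is $N(\gamma)$.

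\section{The Filtration and Its Quotients}

Fix $V$, and let $\U(V;W)=\U(V\oplus W)/\U(W)=\mor(V,V\oplus W)$. Let $\pi:\Omega\U(V\oplus W)\to\Omega\U(V;W)$ be the projection, and abbreviate $S_k(V\oplus W)$ to $S_k$.

\begin{defn}
We put $F_k(W)=\pi(S_0\cup\dots\cup S_k)$ and $F(W)=\colim_kF_k(W)$. A loop $\alpha\in X(V\oplus W)$ is \emph{reduced} if $N(\alpha)\cap I(W)=0$. The loops that are not reduced form a closed subvariety $Z_k\subseteq S_k$.
\end{defn}

Extending loops by the identity on an orthogonal complement shows that the $F_k$ are functors of $W$, and $F_0=*$. For $W\ne0$, the spaces $F_k(W)$ and $F(W)$ are the $S^k(V;W)$ and $X(V;W)$ of \cite{Tynan}. We regard $X(W)$ as a submonoid of $X(V\oplus W)$, and we write $s=1_V\oplus z1_W$.

\begin{prop}\label{strata}
We have $F_k(W)=F_{k-1}(W)\cup_{Z_k}S_k$, and $(S_k,Z_k)$ is a finite $G$-CW pair. There are natural $G$-equivalences
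$$F_k(W)/F_{k-1}(W)\cong S_k(V)^{\hom(\tau,W)}\simeq(\tilde S_k(V)_+\wedge S^{kW})_{h\U_k},$$
where $\tilde S_k(V)$ is the unitary frame bundle of $\tau$.
\end{prop}

\begin{proof}
For $\alpha\in X(V\oplus W)$ and $\beta\in X(W)$, we have
$$N(\alpha\beta)\cap I(W)=\beta^{-1}\big(N(\alpha)\cap I(W)\big),$$
and this equals $N(\beta)$ exactly when $\alpha$ is reduced. By \eqref{divide} and Lemma \ref{lattice}, every $\gamma\in X(V\oplus W)$ is therefore uniquely a product $\alpha\beta$ with $\alpha$ reduced and $\beta\in X(W)$. Namely, $\beta$ is the loop with $N(\beta)=N(\gamma)\cap I(W)$.

If reduced loops $\alpha,\alpha'$ have the same image under $\pi$, then $\alpha^{-1}\alpha'\in\pol\U(W)$. So $\alpha's^r=\alpha\beta$ for some $r\ge0$ and $\beta\in X(W)$, and uniqueness gives $\alpha=\alpha'$. Hence $\pi$ maps $Z_k$ into $F_{k-1}(W)$ and maps $S_k-Z_k$ bijectively onto $F_k(W)-F_{k-1}(W)$. Compactness gives the pushout. A compact semialgebraic $G$-set with a closed invariant semialgebraic subset is a finite $G$-CW pair \cite{ParkSuh}, and this applies to $(S_k,Z_k)$.

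A submodule of $I(V)\oplus I(W)$ that meets $I(W)$ trivially is the graph of a module map $f:M\to I(W)$, with $M\subseteq I(V)$. Such maps correspond to arbitrary linear maps $f_1:M\to W$, by the formula $f(v)=\sum_{i>0}z^{-i}f_1(z^{i-1}v)$. So $S_k-Z_k$ is the total space of $\hom(\tau,W)$ over $S_k(V)$. Its one-point compactification is the Thom space $\tilde S_k(V)_+\wedge_{\U_k}S^{kW}$.

Finally, trivializing $\tau$ over the cells of $S_k(V)$ makes $\tilde S_k(V)$ a $\Gamma_k$-CW complex on which $\U_k$ acts freely. The projection $E\U_k\times\tilde S_k(V)\to\tilde S_k(V)$ is thus a $\Gamma_k$-homotopy equivalence, which identifies the orbits with the homotopy orbits.
\end{proof}

\section{Comparison with Continuous Loops}

As in \cite{Tynan}, we compare the effect of inverting $s$ with that of inverting the scalar loop $z$. We do so with a path of real loops rather than a homology calculation.

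\begin{prop}\label{compare}
If $W\ne0$, then $F(W)\to\Omega\U(V;W)$ is a weak $G$-equivalence.
\end{prop}

\begin{proof}
Write $X=X(V\oplus W)$ and $\Lambda=\Omega\U(V\oplus W)$. For $c\in X^G$, let $X[c^{-1}]$ be the colimit of the subspaces $Xc^{-r}$ of $\Lambda$. Put $P=X[s^{-1}]$, and let $P'\to F(W)$ be the pullback of $\pi$. We have maps $P\to P'\to\Lambda$, and we proceed in three steps.

1) The map $P\to\Lambda$ is a weak $G$-equivalence. By compactness, $X[c^{-1}]\to\Lambda$ is one if and only if the following holds for $H=1,G$ and all $j\ge0$: every map $(D^j,S^{j-1})\to(\Lambda^H,X^H)$, after right multiplication by some power of $c$, is homotopic through maps of pairs to a map into $X^H$. This condition is unchanged if we replace $c$ by a positive power or move it along a path in $X^G$.

The condition holds for $c=z$ by Theorem \ref{quillen}, since $X[z^{-1}]=\pol\U(V\oplus W)$. The positive powers $z^{\dim W}$ and $s^{\dim(V\oplus W)}$ are products of the same number of real elementary loops. As real projective space is path connected, they are joined by a path in $X^G$. So the condition holds for $s$.

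2) The map $P\to P'$ is a weak $G$-equivalence. Let $P_k,P'_k$ be the parts lying over $F_k(W)$. The map $(\alpha,\beta)\mapsto(\alpha,\alpha\beta)$ identifies their pullbacks to $S_k$ with $S_k\times\pol\U(W)$ and $S_k\times\Omega\U(W)$. The surjection $F_{k-1}(W)\sqcup S_k\to F_k(W)$ is proper, so it remains a quotient map after base change. Therefore
\begin{align*}
P_k&=P_{k-1}\cup_{Z_k\times\pol\U(W)}\big(S_k\times\pol\U(W)\big),\\
P'_k&=P'_{k-1}\cup_{Z_k\times\Omega\U(W)}\big(S_k\times\Omega\U(W)\big).
\end{align*}
These are pushouts along $G$-cofibrations. By Theorem \ref{quillen}, the gluing lemma and induction, each $P_k\to P'_k$ is a weak $G$-equivalence. Every compact subset of $P$ or $P'$ lies over some $F_k(W)$, so the same is true of $P\to P'$.

3) It follows that $P'\to\Lambda$ is a weak $G$-equivalence. The map $\U(V\oplus W)\to\U(V;W)$ is an equivariant submersion of compact manifolds and hence a $G$-fibration, so $\pi^H$ is a fibration for $H=1,G$. Its base is path connected. Indeed, for $W\ne0$ the manifold $\U(V;W)$ is simply connected, and its fixed set, the real Stiefel manifold $\Or(V_\RR;W_\RR)$, is connected. Thus $\pi^H$ is surjective. Every homotopy fiber of $F(W)^H\to(\Omega\U(V;W))^H$ is then equivalent to a homotopy fiber of $(P')^H\to\Lambda^H$, and so is weakly contractible.
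\end{proof}

\chapter{The Splitting Theorem}

\section{Splitting a Filtered Functor}

We can now prove Theorem 5.1.1 of \cite{Tynan}. As in the proof given there, the description of the quotients is understood to be natural, and the filtration is understood to exhaust the functor.

\begin{thm}\label{main}
Let $*=F_0\to F_1\to\cdots$ be natural maps of functors on $\cJ$, with values in based $G$-spaces or in $G$-spectra, and let $F$ be their homotopy colimit. Suppose that the homotopy cofiber $F_n/F_{n-1}$ is naturally stably $G$-equivalent to
$$W\mapsto(\Theta_n\wedge S^{nW})_{h\U_n},$$
where $\Theta_n$ is a $G$-spectrum whose action extends to $\U_n\rtimes G$. Then there is a natural stable $G$-equivalence
$$F\simeq\bigvee_{n>0}F_n/F_{n-1},$$
under which $F_n$ corresponds to the first $n$ summands.
\end{thm}

\begin{proof}
Put $C_n=F_n/F_{n-1}$, which lies in $\cL_n$ by Lemma \ref{orbits}. Suppose inductively that $F_{n-1}\simeq\bigvee_{m<n}C_m$. By Corollary \ref{vanish}, the last map in the triangle
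$$F_{n-1}\to F_n\to C_n\to\Sigma F_{n-1}$$
is zero. So there is a section $C_n\to F_n$ in $\cD$, and $F_{n-1}\vee C_n\to F_n$ is an equivalence.

The sections together give a map $\bigvee_nC_n\to F$. At each $W$, the equivariant homotopy groups of both sides are the colimits of those of the finite stages, so this map is an equivalence.
\end{proof}

The sections are unique in $\cD$, since $[C_n,F_{n-1}]$ vanishes as well.

\section{Loop Spaces and Their Fixed Points}

\begin{cor}\label{loops}
For $W\ne0$ there is an equivalence of genuine $G$-spectra, natural in $W$,
$$\Sigma^\infty\Omega\U(V;W)\simeq\bigvee_{k>0}\Sigma^\infty S_k(V)^{\hom(\tau,W)}.$$
\end{cor}

\begin{proof}
By Proposition \ref{strata}, the functors $F_k$ of Chapter 4 are related by objectwise $G$-cofibrations and satisfy the hypothesis of Theorem \ref{main}, with $\Theta_k=\Sigma^\infty\tilde S_k(V)_+$. Proposition \ref{compare} identifies their colimit with the loop space.
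\end{proof}

Let $S_k^\RR(V)=S_k(V)^G$. This is the variety of $k$-dimensional $\RR[z]$-submodules of $V_\RR[z,z^{-1}]/V_\RR[z]$, and we write $\tau_\RR$ for its real tautological bundle.

\begin{cor}
For $W\ne0$ there is a stable equivalence
$$\Omega\big(\U(V;W),\Or(V_\RR;W_\RR)\big)\simeq\bigvee_{k>0}S_k^\RR(V)^{\hom(\tau_\RR,W_\RR)}.$$
In particular, for $n\ge2$ the ordinary loop space $\Omega(\SU_n/\SO_n)$ is stably equivalent to $\bigvee_{k>0}S_k^\RR(\CC^{n-1})^{\hom(\tau_\RR,\RR)}$.
\end{cor}

\begin{proof}
Apply geometric fixed points to Corollary \ref{loops}. This functor preserves wedges and takes $\Sigma^\infty Y$ to $\Sigma^\infty Y^G$. The fixed points of the loop space form the stated path space, and those of each Thom space form the Thom space of the fixed vectors.

For $V=\CC^{n-1}$ and $W=\CC$, the pair of Stiefel manifolds is $(\SU_n,\SO_n)$. The path space is then the homotopy fiber of $\SO_n\to\SU_n$, which is equivalent to $\Omega(\SU_n/\SO_n)$.
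\end{proof}

\chapter{Further Questions}

The nullhomotopy of Proposition \ref{null} is explicit, but the passage to homotopy orbits is an induction over cells. It would be interesting to remove this induction and obtain a closed formula for the splitting maps of $\Omega\U(V;W)$.

Hahn and Yuan \cite{HY} used Weiss calculus to make the splitting of $\Omega\SU_n$ coherently multiplicative, and they ask for equivariant analogues. We have not considered products here, but the uniqueness of the sections in Theorem \ref{main} may offer a direct approach.

\end{document}
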